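# Nearly Optimal Löwner–John Ellipsoids in Insertion-Only Data Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We study ellipsoidal rounding in one pass over an insertion-only stream. The input is a sequence of points in $\mathbb R^d$ whose convex hull $K$ has aspect ratio at most $\kappa$. The goal is an ellipsoid inside $K$ whose $\alpha$-fold dilation contains $K$. Offline, John's theorem gives $\alpha=\sqrt d$ for symmetric $K$ and $\alpha=d$ in general. We show that streaming costs a further factor of about $\sqrt L$, where $L=\min\{d,\log\kappa\}$.

For symmetric bodies we achieve $O(\sqrt{dL})$. For $\kappa\ge d^6$, we prove that every randomized algorithm with $\mathrm{poly}(d)$ bits of memory has $\alpha=\Omega(\sqrt{dL})$. Earlier lower bounds that grow with $\kappa$ applied only to a restricted class of algorithms. For general bodies we achieve $O(d\sqrt L)$, improving the previous $O(d\log\kappa)$, and prove this optimal up to a factor $O(\sqrt{\log d})$. We also obtain nearly matching bounds for determinant maximization, and an online $\ell_\infty$ subspace embedding with distortion $2\sqrt d$.

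## 1 Introduction

Replacing a convex body by an ellipsoid is a basic step in optimization, sampling, experimental design and computational geometry. We call $c+E$ an *$\alpha$-rounding* of $K\subset\mathbb R^d$ if $E$ is an ellipsoid centered at the origin and
$$c+E\subseteq K\subseteq c+\alpha E .$$
John [Joh48] proved that every convex body has a $d$-rounding, and that every origin-symmetric one has a $\sqrt d$-rounding with $c=0$. Both bounds are tight. For the convex hull of a point set, they can be approached in polynomial time [Kha96].

**Data streams.** Large point sets often arrive one point at a time and cannot be stored. The classical streaming algorithms for this setting use space exponential in $d$ [AHV04, Cha06]. Woodruff and Yasuda [WY22] and Makarychev, Manoj and Ovsiankin [MMO22, MMO24] reached polynomial space, but their guarantees degrade with the aspect ratio $\kappa$. They obtain $O(\sqrt{d\log\kappa})$ for symmetric bodies and $O(d\log\kappa)$ in general.

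The second bound is nearly tight for *monotone* algorithms, which update a nested pair of ellipsoids using only the previous pair and the new point [MMO24]. For unrestricted algorithms we know of no earlier lower bound above John's. This leaves the following question:

> *How well can a convex hull be rounded in one pass with polynomial memory, and is the dependence on the aspect ratio necessary?*

### 1.1 Our Contributions

The stream consists of points $a_1,\dots,a_n\in\mathbb R^d$. In the *symmetric* problem, $K=\mathrm{conv}\{\pm a_t\}$ and $c=0$. In the *general* problem, $K=\mathrm{conv}\{a_t\}$. We are promised that $K$ contains a ball of radius $1$ and lies in a ball of radius $\kappa\ge4$. The algorithm knows $\kappa$ but not the centers of these balls. Throughout,
$$L=\min\{d,\log\kappa\}.$$

**Ellipsoidal rounding.** We first give algorithms whose loss over John's theorem is $O(\sqrt L)$.

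**Theorem 1.1 (Streaming rounding).** *There is a deterministic one-pass algorithm that stores $O(d(\log\log\kappa)^3)$ input points. It outputs an $O(\sqrt{d\log\kappa})$-rounding in the symmetric problem and an $O(d\sqrt{\log\kappa})$-rounding in the general problem. A second such algorithm stores $O(d\log\kappa)$ points and achieves $O(d)$ and $O(d^{3/2})$, respectively. Both use $\mathrm{poly}(d,\log\kappa)$ arithmetic operations per update and per output.*

The general bound falls below the lower bound for monotone algorithms once $\kappa$ is large. This is possible because we recompute the center from the stored points. Our updates are slower than those of [MMO24].

**Lower bounds.** Our main result is that this loss is necessary. It holds for arbitrary algorithms, with free randomness and unlimited time.

**Theorem 1.2 (Lower bounds for rounding).** *Let $d$ be sufficiently large, $\kappa\ge d^6$ and $s\ge d$. Suppose a one-pass algorithm with $s$ bits of memory outputs an $\alpha$-rounding with probability at least $2/3$. Then*
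$$\alpha=\Omega\!\left(\frac{\sqrt{dL}}{\min\{\sqrt{\log s},\,\log_d s\}}\right)\ \text{(symmetric)},\qquad \alpha=\Omega\!\left(\frac{d\sqrt L}{\min\{\sqrt{\log s},\,\log_L s\}}\right)\ \text{(general)}.$$

Take $d^6\le\kappa\le2^{\mathrm{poly}(d)}$ and any sufficiently large polynomial memory bound. The optimal factor in the symmetric problem is then $\Theta(\sqrt{dL})$. In the general problem it is $\Theta(d\sqrt L)$ whenever $\log\kappa\ge d^{\Omega(1)}$. For smaller $\kappa$, our bounds for the general problem differ by a factor of at most $O(\sqrt{\log d})$, and we do not close this gap.

**Determinant maximization.** Under the symmetric promise, let $\Delta$ be the largest value of $|\det(a_{t_1},\dots,a_{t_d})|$. A *$\gamma$-approximation* is a number $V$ with $V\le\Delta\le\gamma V$. Offline, $\gamma=e^{d/2}$ is achievable in polynomial time [Nik15].

**Theorem 1.3 (Streaming determinant maximization).** *There is a deterministic one-pass algorithm that stores $O(d\log\kappa)$ points and outputs $d$ input points whose determinant is an $O(\sqrt L)^d$-approximation. For $d,\kappa,s$ as in Theorem 1.2, every one-pass algorithm with $s$ bits that outputs a $\gamma$-approximation with probability at least $2/3$ has*
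$$\gamma^{1/d}=\Omega\!\left(\frac{\sqrt L}{\sqrt{\log s}\,\log L}\right).$$

**Online $\ell_\infty$ subspace embedding.** The loss is specific to ellipsoids. The symmetric hull itself can be approximated within a constant of John's bound, even when each point must be kept or discarded irrevocably.

**Theorem 1.4 (Online coreset).** *In the symmetric problem, a deterministic online algorithm keeps a set $S$ of $O(d\log\kappa)$ points such that*
$$\max_t|\langle a_t,x\rangle|\le2\sqrt d\,\max_{i\in S}|\langle a_i,x\rangle|\qquad\text{for all }x\in\mathbb R^d.$$

Figure 1 summarizes the results.

| Problem | Offline | Previous, one pass | Our upper bound | Our lower bound |
|---|---|---|---|---|
| Symmetric rounding | $\sqrt d$ | $O(\sqrt{d\log\kappa})$ [WY22, MMO22] | $O(\sqrt{dL})$ | $\Omega(\sqrt{dL})$ |
| General rounding | $d$ | $O(d\log\kappa)$ [MMO24] | $O(d\sqrt L)$ | $\Omega(d\sqrt{L/\log d})$ |
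| Determinant, $\gamma^{1/d}$ | $\sqrt e$ | $O(\sqrt{d\log\kappa})$, via [WY22] | $O(\sqrt L)$ | $\Omega\big(\sqrt{L/\log d}\,/\log L\big)$ |
| $\ell_\infty$ embedding | $\sqrt d$ | $O(\sqrt{d\log\kappa})$ [WY22] | $2\sqrt d$ | – |

*Figure 1: Approximation factors. Lower bounds are for $\mathrm{poly}(d)$ bits and $\kappa\ge d^6$. Some earlier results use an online condition number or the input bit length in place of $\log\kappa$, and do not need to know the scale of the input.*

### 1.2 Techniques and related work

**Filtering against the summary.** Our starting point is the hypergraph sparsification algorithm of Cohen-Addad, Woodruff, Xie and Zhou [CWXZ25], which builds on [CMP20, CWZ23]. It places an online leverage-score filter in front of merge-and-reduce, and computes the filter's scores from the merge-and-reduce output. A determinant potential bounds the length of the filtered stream, and only the logarithm of that length enters the space bound.

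We use the same loop with a threshold in place of sampling, as Woodruff and Yasuda [WY22] do for $\ell_\infty$. In our setting the length of the filtered stream also determines the approximation factor.

**Balanced weights.** We also use the procedure from [KKTY21, CWXZ25] of shifting weight toward high leverage scores while a determinant increases. For point sets this is Khachiyan's step [Kha96]. Run online, it gives Theorem 1.4. Run on the final summary, it finds a center for general bodies. That a good center exists is essentially Steinhagen's inequality between width and inradius [Ste22], and Lemma 4.6 is a constructive substitute.

**Hiding many directions.** It is well known that a small sketch of nearly orthogonal vectors misjudges the extent in some direction [AS15, LWW21, WY22]. Indyk, Mahabadi, Oveis Gharan and Rezaei [IMOR20] combined many such gadgets to bound composable coresets, where each gadget is summarized in isolation. A streaming algorithm sees all the gadgets, so that argument does not apply.

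Our new step is to reuse one gadget repeatedly. After each use, we tilt its subspace according to the hidden query and double its scale. Each doubling of $\kappa$ then creates one more direction of uncertain extent. An ellipsoid pays a factor $\sqrt k$ for $k$ such directions in a cross-polytope, and a factor $k$ in a simplex.

## 2 Preliminaries

Logarithms are base two, and $[n]=\{1,\dots,n\}$. The support function of a convex body $K$ is $h_K(x)=\max_{a\in K}\langle a,x\rangle$. We have $K\subseteq K'$ if and only if $h_K\le h_{K'}$.

For $H\succ0$, let $\mathcal E(H)$ be the ellipsoid with support function $\sqrt{x^\top Hx}$. The conditions $b\in\mathcal E(H)$, $bb^\top\preceq H$ and $b^\top H^{-1}b\le1$ are equivalent. We often use the identity $\det(H+bb^\top)=(1+b^\top H^{-1}b)\det H$.

**Normalization.** Put $b_t=a_t$ in the symmetric problem and $b_t=a_t-a_1$ in the general problem. In both cases the promise implies
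$$\|b_t\|_2\le2\kappa\ \text{ for all }t,\qquad \max_t|\langle b_t,x\rangle|\ge\|x\|_2\ \text{ for all }x. \tag{1}$$
The second inequality holds because $K$ has width at least $2$ in every direction.

**Designs.** Both of our algorithms compute the following object.

**Definition 2.1 (Dominating design).** A *dominating design of mass $W$* is a set $S\subseteq[n]$ with weights $w_i\ge0$ summing to $W$, such that $H=\sum_{i\in S}w_ib_ib_i^\top$ satisfies $b_tb_t^\top\preceq H$ for every $t\in[n]$.

By (1), such an $H$ is positive definite. We use two published results.

**Theorem 2.2 (Spectral sparsification [BSS12]).** *Given weighted vectors $v_i\in\mathbb R^D$ with $A=\sum_iw_iv_iv_i^\top$, and $\eta\in(0,1)$, one can deterministically compute in polynomial time weights $w_i'\ge0$, of which $O(D/\eta^2)$ are nonzero, such that $(1-\eta)A\preceq\sum_iw_i'v_iv_i^\top\preceq(1+\eta)A$.*

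**Theorem 2.3 (Weil's bound [LN97, Theorem 5.38]).** *Let $g$ be a power of two and let $f\in\mathbb F_g[u]$ have odd degree $r$. Then $\big|\sum_{u\in\mathbb F_g}(-1)^{\mathrm{Tr}f(u)}\big|\le(r-1)\sqrt g$.*

## 3 Online Coreset

In this section we prove Theorem 1.4 and obtain a dominating design whose mass does not depend on $\kappa$. We begin with the effect of shifting weight to a vector of high leverage.

**Lemma 3.1 (Weight shift).** *Let $A,\Sigma\succeq0$ be $D\times D$ matrices with $B=A+\Sigma\succ0$, and let $\theta=1/(4D)$. If $v^\top B^{-1}v>2D$, then $B'=A+(1-\theta)\Sigma+\theta vv^\top$ satisfies $\det B'\ge\frac98\det B$.*

*Proof.* We have $B'\succeq(1-\theta)(B+\theta vv^\top)$. Hence $\det B'/\det B\ge(1-\theta)^D(1+2\theta D)\ge\frac34\cdot\frac32$. ∎

Repeating this step balances the leverage scores of a stored set.

**Lemma 3.2 (Balanced weights).** *Let $v_i\in\mathbb R^D$ for $i\in S$, and let $A\succeq0$ satisfy $A+\sum_iv_iv_i^\top\succ0$. In polynomial time we can find a probability distribution $\pi$ on $S$ such that*
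$$v_i^\top\Big(A+\sum_j\pi_jv_jv_j^\top\Big)^{-1}v_i\le2D\qquad\text{for all }i\in S.$$

*Proof.* Start from the uniform distribution, and let $B_0$ be the corresponding matrix. While some $i$ violates the bound, replace $\pi$ by $(1-\theta)\pi+\theta e_i$. Every distribution gives a matrix that is $\preceq|S|B_0$. By Lemma 3.1, there are $O(D\log|S|)$ steps. ∎

The online algorithm performs one such step for each point that it keeps.

**Algorithm 1: Online coreset**

1. Set $S\gets\emptyset$, $\Sigma\gets0$ and $\theta\gets1/(4d)$.
2. For each $b_t$: if $b_t^\top(\theta I+\Sigma)^{-1}b_t>2d$, add $t$ to $S$ and set $\Sigma\gets(1-\theta)\Sigma+\theta b_tb_t^\top$.

We next bound its size and distortion.

**Lemma 3.3.** *Algorithm 1 keeps $O(d\log\kappa)$ points, and $\max_t\langle b_t,x\rangle^2\le4d\max_{i\in S}\langle b_i,x\rangle^2$ for all $x$.*

*Proof.* At all times, $\Sigma$ is a nonnegative combination of the kept matrices $b_ib_i^\top$ with total weight at most one. Thus $\mathrm{tr}\,\Sigma\le4\kappa^2$. Lemma 3.1 and the AM–GM inequality give
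$$(9/8)^{|S|}\le\det(I+4d\,\Sigma)\le(1+16\kappa^2)^d,$$
so $|S|=O(d\log\kappa)$.

If $b_t$ is discarded, then with the value of $\Sigma$ at that time,
$$\langle b_t,x\rangle^2\le2d\;x^\top(\theta I+\Sigma)x\le\tfrac12\|x\|_2^2+2d\max_{i\in S}\langle b_i,x\rangle^2 .$$
The final bound also holds for kept points. Take the maximum over $t$, and use (1) to absorb the term $\frac12\|x\|_2^2$ into the left side. ∎

This proves Theorem 1.4. Combining Lemmas 3.2 and 3.3 gives our first design.

**Theorem 3.4.** *A dominating design of mass $8d^2$ can be computed in one pass while storing $O(d\log\kappa)$ points.*

*Proof.* By Lemma 3.3 and (1), the kept vectors span $\mathbb R^d$. Apply Lemma 3.2 to them with $A=0$, and let $\Sigma_\pi=\sum_i\pi_ib_ib_i^\top$. Then $\langle b_i,x\rangle^2\le2d\,x^\top\Sigma_\pi x$ for all $i\in S$. By Lemma 3.3, $b_tb_t^\top\preceq8d^2\,\Sigma_\pi$ for all $t$. Take $w=8d^2\pi$. ∎

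## 4 Streaming Model

We now compute a design of mass $O(d\log\kappa)$ from far fewer stored points. Set
$$N_0=\lceil20d\log\kappa\rceil,\qquad h=\lceil\log(N_0/d)\rceil,\qquad \eta=\frac1{2h}.$$
Let $b_{\max}\ge d$, with $b_{\max}=O(dh^2)$, bound the support size in Theorem 2.2 for dimension $d+1$ and accuracy $\eta$.

The summary consists of a buffer and some blocks, each a weighted set of input points. Write $\widetilde M=\sum_iw_ib_ib_i^\top$ for the sum over the whole summary. We sparsify the lifted vectors $(b_i,1)$, so that the total weight is preserved as well.

**Algorithm 2: Threshold filter with merge-and-reduce**

For each $b_t$:

1. If $b_t^\top(\widetilde M+\frac14I)^{-1}b_t<1$, discard $b_t$. Otherwise *accept* it, and put it in the buffer with weight one.
2. If the buffer holds $b_{\max}$ points, turn it into a block of level $0$ and start a new buffer.
3. While two blocks have the same level $j$, apply Theorem 2.2 to the lifted vectors in their union. Replace the two blocks by the result, at level $j+1$.

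Let $N$ be the number of points accepted so far, and let $M$ be the sum of $b_tb_t^\top$ over them. The algorithm does not store $M$. We first show that the summary tracks it.

**Lemma 4.1.** *As long as $N\le N_0$, the summary has $O(dh^3)$ points, its total weight is at most $2N$, and $\frac12M\preceq\widetilde M\preceq2M$.*

*Proof.* A block of level $j$ represents $2^jb_{\max}$ accepted points, so $j\le h$. Between updates there is at most one block per level, which gives the size bound.

Each block has gone through at most $h$ levels of sparsification. We have $(1-\eta)^h\ge\frac12$ and $(1+\eta)^h\le2$. So the lifted second-moment matrix of the summary is within a factor of two of that of the accepted points. Its upper-left $d\times d$ block is $\widetilde M$, and its last diagonal entry is the total weight. ∎

Next we show that the condition of Lemma 4.1 never fails.

**Lemma 4.2.** *Algorithm 2 accepts fewer than $N_0$ points.*

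*Proof.* Suppose it accepts $N_0$ points. Lemma 4.1 applies to every decision up to that moment. Just before each acceptance we have $M+\frac14I\preceq2(\widetilde M+\frac14I)$, so $b_t^\top(M+\frac14I)^{-1}b_t\ge\frac12$. Each acceptance therefore multiplies $\det(I+4M)$ by at least $3/2$. By AM–GM,
$$(3/2)^{N_0}\le\det(I+4M)\le(1+16\kappa^2N_0/d)^d .$$
This is false, since $(3/2)^y>1+16\kappa^2y$ whenever $y\ge20\log\kappa$ and $\kappa\ge4$. ∎

It remains to cover the discarded points.

**Lemma 4.3.** *At the end of the stream, $b_tb_t^\top\preceq6\widetilde M$ for every $t$.*

*Proof.* A discarded point satisfies $b_tb_t^\top\preceq\widetilde M+\frac14I\preceq2M+\frac14I$ when it arrives, and $M$ only grows afterwards. An accepted point satisfies $b_tb_t^\top\preceq M$. Hence, with the final $M$,
$$\max_t\langle b_t,x\rangle^2\le2x^\top Mx+\tfrac14\|x\|_2^2 .$$
By (1) and Lemma 4.1, $\max_t\langle b_t,x\rangle^2\le\frac83x^\top Mx\le6x^\top\widetilde Mx$. ∎

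Multiplying the final weights by six and combining Lemmas 4.1–4.3, we obtain the following.

**Theorem 4.4.** *A dominating design of mass $O(d\log\kappa)$ can be computed in one pass while storing $O(d(\log\log\kappa)^3)$ points.*

### 4.1 Ellipsoidal Rounding

In the rest of this section, fix a dominating design of mass $W$ with matrix $H$. The symmetric case is immediate.

**Lemma 4.5.** *In the symmetric problem, $\mathcal E(H/W)$ is a $\sqrt W$-rounding.*

*Proof.* The quantity $x^\top(H/W)x$ is an average of the values $\langle b_i,x\rangle^2$, so it is at most $h_K(x)^2$. This gives $\mathcal E(H/W)\subseteq K$. Domination gives $K\subseteq\mathcal E(H)$. ∎

For a general body, the mean of the design may lie close to the boundary. We move it inward by mixing the design with balanced weights.

**Lemma 4.6.** *In the general problem, an $8\sqrt{2(d+1)W}$-rounding can be computed from the design in polynomial time.*

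*Proof.* Translate so that $K=\mathrm{conv}\{b_t\}$, add $b_1=0$ to $S$, and let $D=d+1$. Let $\mu$ be the equal mixture of the point mass at $0$ and the distribution $w/W$. If $\bar b$ is the mean of $w/W$, then $\bar b\bar b^\top\preceq H/W$, and so
$$\mathrm{Cov}(\mu)=\frac H{2W}-\frac{\bar b\bar b^\top}4\succeq\frac H{4W}.$$

Apply Lemma 3.2 to the vectors $v_i=(b_i,1)$ with $A=\sum_i\mu_iv_iv_i^\top$, and let $\pi$ be the result. Let $\nu=(\mu+\pi)/2$ have mean $c$ and covariance $C$. The variance of a mixture is at least the average of the variances, so $C\succeq H/(8W)$.

The matrix $G=\sum_i\nu_iv_iv_i^\top$ is half of the matrix in Lemma 3.2. By the Schur complement formula, every $i\in S$ satisfies
$$1+(b_i-c)^\top C^{-1}(b_i-c)=v_i^\top G^{-1}v_i\le4D. \tag{2}$$

Fix $x\ne0$, and let $Y=\langle b_i-c,x\rangle$ with $i\sim\nu$. This variable has mean zero and variance $\sigma^2=x^\top Cx$. By (2), $Y\ge-R$, where $R=2\sqrt D\,\sigma$. Also $Y\le u$, where $u=h_{K-c}(x)$. Therefore
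$$0\le\mathbb E\big[(u-Y)(Y+R)\big]=uR-\sigma^2 ,$$
and so
$$u\ge\frac{\sigma}{2\sqrt D}\ge\sqrt{\frac{x^\top Hx}{32DW}} .$$
Hence $c+E\subseteq K$ for $E=\mathcal E(H/(32DW))$.

For the other inclusion, $K\subseteq\mathcal E(H)$ and $c\in K$. Thus $K-c\subseteq2\,\mathcal E(H)=8\sqrt{2DW}\,E$. ∎

Theorem 1.1 follows by applying Lemmas 4.5 and 4.6 to the designs of Theorems 4.4 and 3.4.

### 4.2 Determinant Maximization

The same design contains $d$ points of large determinant. The selection step is due to Nikolov [Nik15].

**Lemma 4.7.** *In polynomial time we can find $d$ points of the design whose determinant is an $(eW/d)^{d/2}$-approximation to $\Delta$.*

*Proof.* Every vector $H^{-1/2}b_t$ has norm at most one, so Hadamard's inequality gives $\Delta^2\le\det H$. Draw $d$ points independently from $w/W$. By Cauchy–Binet, their expected squared determinant is
$$d!\,\det(H/W)\ge\big(d/(eW)\big)^d\det H .$$

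Suppose that $j$ linearly independent points have been fixed. The conditional expectation is then their Gram determinant, times $(d-j)!$, times the determinant of $H/W$ compressed to their orthogonal complement. This is computable in polynomial time, so the method of conditional expectations finds a tuple at least as good as the average. ∎

The better of our two designs has mass $O(dL)$, which proves the upper bound in Theorem 1.3.

**Remark 4.8 (Bits of memory).** To compare with the lower bounds, omit steps 2 and 3 of Algorithm 2 and keep all $O(d\log\kappa)$ accepted points. All computations in Sections 3 and 4 can then be done in exact rational arithmetic, and the ellipsoids are specified by rational matrices. The memory is polynomial in $d$, $\log\kappa$ and the bit length of an input point.

## 5 Lower Bounds

We construct two distributions on streams that a small memory cannot tell apart, but that have no common rounding. Assume throughout that $s\ge d$, that $\kappa\ge d^6$, and that $d\ge200$ is sufficiently large.

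### 5.1 The Hard Instance

We need many nearly orthogonal sign vectors. The next lemma collects two standard constructions.

**Lemma 5.1.** *Let $g\ge2$ be a power of two and let $T\ge g$. There are an integer $\beta\in[1,g]$ and a family of $T$ vectors in $\{\pm1\}^g$ such that any two members have inner product at most $\beta$ in absolute value, and*
$$\frac g\beta=\Omega\!\left(\frac{\sqrt g}{\min\{\sqrt{\log T},\,\log_gT\}}\right).$$

*Proof.* For independent uniform sign vectors, Hoeffding's inequality bounds the probability that a given inner product exceeds $2\sqrt{g\ln T}$ in absolute value by $2T^{-2}$. A union bound over the $\binom T2$ pairs gives the first family.

For the second, let $r=\lceil\log_gT\rceil$. Use the vectors $((-1)^{\mathrm{Tr}f(u)})_{u\in\mathbb F_g}$ for the $g^r$ polynomials $f=\sum_{i=1}^rc_iu^{2i-1}$. The difference of two such polynomials has odd degree less than $2r$. Theorem 2.3 bounds the inner products by $2r\sqrt g$.

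Take the better family, round its bound down to an integer, and cap it at $g$. ∎

**Parameters.** Choose positive integers $q,g,\ell$, with $g\ge2$ a power of two, such that
$$q(g+\ell)\le d,\qquad\ell\le\tfrac12\log\kappa. \tag{3}$$
Put $k=q\ell$, $\Lambda=2^\ell g$ and $m=200d^2s$. Since $\ell m\le s^5$, Lemma 5.1 with $T=s^5$ supplies disjoint subfamilies $X_1,\dots,X_\ell$, each of size $m$.

Write a point of $\mathbb R^d$ as $(y,z)$, with $y\in\mathbb R^{d-k}$ and $z\in\mathbb R^k$. The coordinates of $z$ are indexed by the *stages* $(p,j)\in[q]\times[\ell]$. Reserve disjoint blocks $y_1,\dots,y_q$ of $y$, each with $g$ coordinates.

**Hidden choices.** Fix $\sigma\in\{0,1\}^k$. Independently for each stage $(p,j)$, do the following:

- Choose a uniform *query* $\xi_{p,j}\in X_j$.
- Choose a uniform subset $A_{p,j}\subseteq X_j$, conditioned on containing $\xi_{p,j}$ if $\sigma_{p,j}=1$ and on omitting it if $\sigma_{p,j}=0$.

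The queries define linear functionals
$$\phi_{p,i}(y,z)=z_{p,i}+2^{-i}\langle\xi_{p,i},y_p\rangle .$$
The map $\Psi:(y,z)\mapsto(y,\phi)$ is a shear. It has determinant $1$ and operator norm at most $1+\sqrt g\le2\sqrt d$.

**The stream.** The stages arrive in lexicographic order. For $x\in X_j$, define a point $P_{p,j}(x)$ by
$$y_p=2^jx,\qquad z_{p,i}=\begin{cases}-2^{j-i}\langle\xi_{p,i},x\rangle&\text{if }i<j,\\ 2^{j-i}\beta&\text{if }i\ge j,\end{cases}$$
with all other coordinates zero. Stage $(p,j)$ runs through $X_j$ in a fixed order. It presents $P_{p,j}(x)$ if $x\in A_{p,j}$, and the origin otherwise. These points depend only on the queries of *earlier* stages.

After the last stage come $d+1$ *closing points*. In the coordinates $(y,\phi)$, they are the origin, $\Lambda$ times each unit vector of $y$, and $\beta$ times each unit vector of $\phi$. Call the resulting distribution $\mathcal D_\sigma$.

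We first check that these are legal inputs.

**Lemma 5.2.** *After multiplication by $\lceil4d^{3/2}\rceil$, every stream in the support of $\mathcal D_\sigma$ satisfies the promise of both problems, and its coordinates have $O(\log\kappa)$ bits.*

*Proof.* A stage point has $\|y\|_1\le2^jg\le\Lambda$. Its query inner products involve distinct members of the family, so $\|z\|_1\le2^j\beta\le\Lambda$. Each closing point has $\ell_1$ norm at most $2\Lambda$. Hence $K$ lies in a ball of radius $2\Lambda\le2^{\ell+1}d$.

The closing points ensure that $\Psi K$ contains the standard simplex $\mathrm{conv}\{0,e_1,\dots,e_d\}$, whose inradius is at least $1/(2d)$. So $K$ contains a ball of radius $1/(4d^{3/2})$.

After scaling, the inner radius is at least $1$. The outer radius is at most $10\cdot2^\ell d^{5/2}\le2^\ell d^3\le\kappa$, by (3) and $\kappa\ge d^6$. All coordinates are multiples of $2^{-\ell}$. ∎

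Scaling does not affect approximation factors, so we omit it below. The next lemma describes the two extreme distributions.

**Lemma 5.3.** *Under $\mathcal D_{\mathbf 0}$, every point of the stream satisfies $\phi\ge0$ and $\sum_u\phi_u\le4\beta$. Under $\mathcal D_{\mathbf 1}$, each stage $u$ contains a point $Q_u$ with $\phi_u(Q_u)\ge g$ and $\phi_v(Q_u)=0$ for all earlier stages $v$.*

*Proof.* At the point $P_{p,j}(x)$ we have $\phi_{p',i}=0$ for $p'\ne p$, and
$$\phi_{p,i}=\begin{cases}0&\text{if }i<j,\\ 2^{j-i}\big(\beta+\langle\xi_{p,i},x\rangle\big)&\text{if }i\ge j.\end{cases}$$
Under $\mathcal D_{\mathbf 0}$, every $x\in A_{p,j}$ is a different member of the family from all the queries $\xi_{p,i}$. So $0\le\phi_{p,i}\le2^{j-i+1}\beta$ for $i\ge j$, and these values sum to at most $4\beta$. The origin and the closing points satisfy the claim by definition.

Under $\mathcal D_{\mathbf 1}$, take $Q_{p,j}=P_{p,j}(\xi_{p,j})$. It has $\phi_{p,j}=\beta+g$. ∎

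### 5.2 Indistinguishability

The output of an algorithm says almost nothing about $\sigma$, even to an observer who knows all the queries.

**Lemma 5.4.** *For any one-pass algorithm with $s$ bits of memory, the joint laws of its output and all the queries under $\mathcal D_{\mathbf 0}$ and $\mathcal D_{\mathbf 1}$ are within total variation distance $1/10$.*

*Proof.* Consider $\sigma$ and $\sigma'$ that differ only at a stage $u=(p,j)$. Fix the algorithm's random string, and the queries and sets of all other stages. These have the same law under both distributions.

The points up to the end of stage $u$ do not depend on $\xi_u$, so the memory state $Z$ at that moment is a function of $A_u$. The later points do not depend on $A_u$, so the output is a function of $(Z,\xi_u)$.

Let $A_u$ be a uniform subset of $X_j$, with independent membership bits $B_x$. Let $\delta_x$ be the total variation distance between the laws of $Z$ given $B_x=0$ and given $B_x=1$. The distance between the laws of $(Z,\xi_u)$ under $\sigma$ and $\sigma'$ is $\frac1m\sum_x\delta_x$.

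Each conditional law of $Z$ is at distance $\delta_x/2$ from the unconditional law. Pinsker's inequality gives $I(Z;B_x)\ge\delta_x^2/2$, in nats. By independence of the bits,
$$\sum_x\delta_x^2\le2\sum_xI(Z;B_x)\le2I(Z;A_u)\le2s .$$
By Cauchy–Schwarz, $\frac1m\sum_x\delta_x\le\sqrt{2s/m}=1/(10d)$. Changing the $k\le d$ coordinates of $\sigma$ one at a time proves the lemma. ∎

### 5.3 Approximation Gaps

We now show that a good approximation would distinguish the two distributions.

**Lemma 5.5.** *Suppose a one-pass algorithm with $s$ bits succeeds with probability at least $2/3$ on every legal input. For all parameters satisfying (3):*

1. *in the symmetric problem, $\alpha\ge\sqrt k\,g/(4\beta)$;*
2. *in the general problem, $\alpha\ge kg/(8\beta)$;*
3. *for determinant maximization, $\gamma\ge2^{-d/2}\big(g/(4\beta)\big)^k$.*

*Proof.* In each case we give a statistic of the output and the queries. A correct output makes it at most $\tau_0$ under $\mathcal D_{\mathbf 0}$ and at least $\tau_1$ under $\mathcal D_{\mathbf 1}$. If $\tau_1>\tau_0$, the two laws have total variation distance at least $1/3$, contradicting Lemma 5.4. So $\tau_1\le\tau_0$, and this is the claimed bound.

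*Symmetric rounding.* Use $\sum_uh_E(\phi_u)^2$. Under $\mathcal D_{\mathbf 0}$, the inclusion $E\subseteq K$ and Lemma 5.3 give $h_E(\sum_u\varepsilon_u\phi_u)\le4\beta$ for every choice of signs $\varepsilon_u$. Since $h_E^2$ is a quadratic form, squaring and averaging over the signs gives $\tau_0=16\beta^2$.

Under $\mathcal D_{\mathbf 1}$, we have $Q_u\in\alpha E$, so $h_E(\phi_u)\ge g/\alpha$ for every $u$. Thus $\tau_1=kg^2/\alpha^2$.

*General rounding.* Use $\sum_uh_E(\phi_u)$. Under $\mathcal D_{\mathbf 0}$, each $\phi_u$ is nonnegative on $c+E\subseteq K$, so $h_E(\phi_u)\le\phi_u(c)$. Since $c\in K$, summing over $u$ gives $\tau_0=4\beta$.

Under $\mathcal D_{\mathbf 1}$, the set $c+\alpha E$ contains both the origin and $Q_u$, so $2\alpha h_E(\phi_u)\ge g$. Thus $\tau_1=kg/(2\alpha)$.

*Determinant maximization.* Use the output $V$, and compute determinants in the coordinates $(y,\phi)$. Under $\mathcal D_{\mathbf 0}$, every point satisfies $\|(y/\Lambda,\ \phi/(4\beta))\|_2\le\sqrt2$. Hadamard's inequality gives $\tau_0=2^{d/2}\Lambda^{d-k}(4\beta)^k$.

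Under $\mathcal D_{\mathbf 1}$, take the $d-k$ closing points along $y$, followed by the $k$ points $Q_u$ in order. By Lemma 5.3 they form a triangular matrix, with determinant at least $\Lambda^{d-k}g^k$. Thus $\tau_1=\Lambda^{d-k}g^k/\gamma$. ∎

It remains to choose the parameters. In each case, $g/\beta$ is bounded by Lemma 5.1 with $T=s^5$.

**Proof of Theorem 1.2.** For the symmetric problem, take $q=1$ and $\ell=\lfloor L/2\rfloor$, and let $g$ be the power of two in $(d/4,d/2]$. Then (3) holds, $k=\Omega(L)$, and
$$\frac g\beta=\Omega\!\left(\frac{\sqrt d}{\min\{\sqrt{\log s},\,\log_ds\}}\right).$$
Apply part 1 of Lemma 5.5.

For the general problem, let $g=\ell$ be the power of two in $(L/4,L/2]$, and take $q=\lfloor d/(2g)\rfloor$. Then (3) holds, $k\ge d/4$, and
$$\frac g\beta=\Omega\!\left(\frac{\sqrt L}{\min\{\sqrt{\log s},\,\log_Ls\}}\right).$$
Apply part 2 of Lemma 5.5. ∎

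**Proof of the lower bound in Theorem 1.3.** Take $\ell=\lfloor L/\log L\rfloor$, let $g$ be the largest power of two not exceeding $L/\log^2L$, and take $q=\lfloor d/(g+\ell)\rfloor$. Then (3) holds and
$$d-k\le qg+g+\ell=O(d/\log L).$$
Since $1\le g/\beta\le L$, we have $(g/\beta)^{d-k}=2^{O(d)}$. Part 3 of Lemma 5.5 gives $\gamma\ge2^{-O(d)}(g/\beta)^d$. Finally, $g/\beta=\Omega(\sqrt{g/\log s})=\Omega\big(\sqrt L/(\sqrt{\log s}\,\log L)\big)$. ∎
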